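\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathrm L}
\newcommand{\Hs}{\mathrm H^s}
\newcommand{\Hd}{\dot{\mathrm H}^s}
\newcommand{\ulo}{\mathrm{uloc}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\uline{Step #1.} \emph{#2}}
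\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Liouville theorems without decay for fractional Navier--Stokes]{Liouville theorems without decay for the stationary hypodissipative Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary Navier--Stokes equations on \(\R^2\) with dissipation \(\Ds\). For every \(s\in(0,1)\), we show that a smooth solution is constant under any one of three hypotheses: its fractional Dirichlet integral is finite, with no condition at infinity; it lies in \(\Lp^3+\Lp^4_{\ulo}\); or it grows at most like \(|x|^{1/(1+2s)}\). The first statement extends a theorem of De Nitti, Niebel, and Yang to arbitrary far-field states. The other two need no energy bound and cover all bounded solutions. The proofs rely on the removal of a sparse set of streamlines, a uniformly local energy estimate, and a nonlinear maximum principle. For \(s<\frac12\), bounded smooth solutions are constant in every dimension. Finally, smoothness cannot be dropped: for \(s<\frac1{20}\), we construct non-zero weak solutions in \(\Hs(\R^2)\).
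\end{abstract}

\maketitle

\section{Introduction}

Steady incompressible flows with fractional dissipation of order \(2s\in(0,2)\) are described by the system
\begin{equation}\label{eq:NS}
  \begin{cases}
    u\cdot\nabla u+\Ds u+\nabla p=0, & x\in\R^n,\\
    \dv u=0, & x\in\R^n,
  \end{cases}
\end{equation}
for a velocity \(u\colon\R^n\to\R^n\) and a pressure \(p\colon\R^n\to\R\). We are mainly interested in \(n=2\). The dissipation is
\[
  \Ds u(x)=\mathrm{p.v.}\!\int_{\R^n}\bigl(u(x)-u(y)\bigr)K(x-y)\dd y,
  \qquad K(y)\coloneqq c_{n,s}|y|^{-n-2s},
\]
normalized to have symbol \(|\xi|^{2s}\). We write \(\jb x=(1+|x|^2)^{1/2}\). A \emph{smooth solution} is a \(\mathrm C^\infty\) pair \((u,p)\) that satisfies \eqref{eq:NS} pointwise and for which the integral above converges at infinity, that is,
\begin{equation}\label{eq:tail}
  \int_{\R^n}|u(x)|\jb x^{-n-2s}\dd x<\infty.
\end{equation}
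No global bound is imposed on \(p\) or on the derivatives of \(u\).

The energy density and the energy of \(u\) are
\[
  D(x)\coloneqq\frac12\int_{\R^n}|u(x)-u(y)|^2K(x-y)\dd y,
  \qquad
  [u]_{\Hd}^2\coloneqq\int_{\R^n}D\dd x .
\]
The energy does not see constants. If it is finite, then
\begin{equation}\label{eq:sobolev}
  u-u_\infty\in\Lp^{2n/(n-2s)}(\R^n)\qquad\text{for some }u_\infty\in\R^n;
\end{equation}
see \cite{BGV}. De Nitti, Niebel, and Yang \cite{DNY} proved that, for \(n=2\) and \(0<s<1\), a smooth solution with finite energy and \(u_\infty=0\) vanishes.

Our main result shows that the condition \(u_\infty=0\) is superfluous, and that finite energy may be replaced by hypotheses involving no decay. We write \(f\in\Lp^q_{\ulo}\) if \(\sup_x\|f\|_{\Lp^q(B_1(x))}<\infty\).

\begin{theorem}\label{thm:main}
  Let \(s\in(0,1)\) and let \((u,p)\) be a smooth solution of \eqref{eq:NS} on \(\R^2\). Assume one of the following:
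  \begin{enumerate}[label=\textup{(\roman*)}]
    \item \([u]_{\Hd}<\infty\);
    \item \(u\in\Lp^3(\R^2)+\Lp^4_{\ulo}(\R^2)\), for instance \(u\in\Lp^q(\R^2)\) for some \(3\le q\le\infty\);
    \item \(|u(x)|\le C\jb x^{1/(1+2s)}\) for some \(C\) and all \(x\in\R^2\).
  \end{enumerate}
  Then \(u\) and \(p\) are constant.
\end{theorem}

The growth condition is needed only in an averaged form.

\begin{theorem}\label{thm:growth}
  Let \(s\in(0,1)\), \(\frac1s<q<\infty\), and \(\lambda(x)\coloneqq\jb x^{1/(1+2s)}\). If a smooth solution of \eqref{eq:NS} on \(\R^2\) satisfies
  \begin{equation}\label{eq:growth}
    \sup_{x\in\R^2}\frac1{\lambda(x)}\Bigl(\fint_{B_{\lambda(x)}(x)}|u|^q\dd y\Bigr)^{1/q}<\infty,
  \end{equation}
  then \(u\) and \(p\) are constant. This applies, in particular, if \(u\in\Lp^q_{\ulo}(\R^2)\).
\end{theorem}

Part of the argument extends to higher dimensions.

\begin{theorem}\label{thm:higher}
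  A smooth solution of \eqref{eq:NS} on \(\R^n\) is constant in each of the following cases:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item \(n\ge2\), \(0<s<\frac12\), and \(u\in\Lp^3+\Lp^q_{\ulo}\) for some \(q>n+2\), for instance \(u\in\Lp^\infty\);
    \item \(n=3\), \(\frac13\le s<\frac12\), and \([u]_{\Hd}<\infty\).
  \end{enumerate}
\end{theorem}

The only hypothesis left in Theorem~\ref{thm:main}(i), apart from finite energy, is smoothness. It cannot be removed in the full range of \(s\), even when \(u_\infty=0\).

\begin{theorem}\label{thm:weak}
  Let \(0<s<\frac1{20}\). There is a non-zero divergence-free field \(u\in\Hs(\R^2;\R^2)\) such that
  \begin{equation}\label{eq:weak}
    \int_{\R^2}\bigl(u\otimes u:\nabla\varphi-u\cdot\Ds\varphi\bigr)\dd x=0
  \end{equation}
  for every divergence-free \(\varphi\in\mathrm C_c^\infty(\R^2;\R^2)\).
\end{theorem}

We do not know the optimal exponent in Theorem~\ref{thm:main}(iii). A bound \(|u|\le C\jb x^\gamma\) implies \eqref{eq:tail} exactly when \(\gamma<2s\), and all these exponents are covered if \(s\le(\sqrt5-1)/4\). For \(s>\frac12\), every trace-free linear field is a smooth solution, so \(\gamma=1\) is not allowed. Whether sublinear growth always suffices remains open. We also make no claim that \(\frac1{20}\) is the threshold in Theorem~\ref{thm:weak}.

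\subsection{Survey of the literature}

For \(s=1\) and \(n=2\), Gilbarg and Weinberger \cite{GW} showed that a finite Dirichlet integral forces \(u\) to be constant. Koch, Nadirashvili, Seregin, and \v Sver\'ak \cite{KNSS} reached the same conclusion for bounded solutions. Growth of order \(|x|^\gamma\) was allowed by Fuchs and Zhong \cite{FZ} for \(\gamma<\frac17\), and by Bildhauer, Fuchs, and Zhang \cite{BFZ} for \(\gamma<\frac13\). Theorem~\ref{thm:main} contains fractional versions of these three types of result, and its growth exponent tends to \(\frac13\) as \(s\uparrow1\).

For \(0<s<1\), Wang and Xiao \cite{WX} and Chamorro and Poggi \cite{CP} combined finite energy with global Lebesgue conditions. Lee and Lee \cite{LL} treated decaying finite-energy solutions for \(3\le n\le6\) and \(\frac n6\le s<\frac{n+2}6\). They also allowed some growth of the energy under additional integrability assumptions. Liu and Tan \cite{LT} considered finite-energy solutions that converge uniformly to \(u_\infty\). They proved rigidity for \(u_\infty=0\) and \(\frac12\le s\le\frac{n+2}6\), and for \(u_\infty\ne0\), \(n=3\), and \(\frac12\le s<1\). In \(\R^3\), the finite-energy ranges of \cite{LL,LT} begin at \(s=\frac12\); Theorem~\ref{thm:higher}(b) extends them down to \(s=\frac13\). The work closest to ours is \cite{DNY}, which covers every \(s\in(0,1)\) in the plane and contains further references.

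Non-trivial stationary weak solutions were constructed for \(s=1\) by Luo \cite{Luo} on \(\mathbb T^n\), \(n\ge4\), and by Zhao \cite{Zhao} in \(\Lp^2(\R^3)\). Stationary solutions of low regularity were also obtained by Ashkarian, Bhargava, Gismondi, and Novack \cite{ABGN} on \(\mathbb T^2\), and by Cheskidov and Hou \cite{CH}, who consider fractional dissipation as well. Theorem~\ref{thm:weak} uses the same general method. Its point is that the solution lies in the energy class of the planar Liouville theorem.

\subsection{Difficulties and outline of the proof}

For \(s<\frac13\), the Sobolev embedding does not control the cubic energy flux. In \cite{DNY}, this is overcome by testing with \(\one_{\{|\psi|>\varepsilon\}}u\), where \(\psi\) is the stream function. That field has compact support because \(\psi\) tends to zero. If \(u_\infty\ne0\), then \(\psi\) is unbounded, and energy might enter from infinity along any of its levels. Under (ii) or (iii), there is no global energy to begin with. We use four arguments.

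\begin{description}
  \item[Finite energy, \(0<s<\frac12\)]
  We keep from \cite{DNY} the idea of multiplying \(u\) by a function of \(\psi\). On the boundary of a well-chosen large square, the flux is small outside a set \(E\) of levels of \(\psi\) with small \(d\)-dimensional content, where \(d<1-2s\). We prove that \(\one_E(\psi)u\) is bounded in \(\Hs\) on the square, however many components \(E\) has. The exceptional streamlines can then be removed from the energy identity.

  \item[Uniformly local bounds, \(0<s<\frac12\)]
  At low frequencies the dissipation dominates the convection. Solutions therefore satisfy a Poincar\'e inequality whose constant is independent of the radius. This closes the local energy estimate and reduces (ii) to (i).

  \item[Growth, \(0<s<1\)]
  At a weighted maximum of the vorticity, we bound the dissipation from below in the manner of Constantin and Vicol \cite{CV}. A logarithmic weight makes the transport term smaller than this lower bound, including at the exponent \(1/(1+2s)\). For \(s>\frac13\), this one argument proves all of Theorem~\ref{thm:main}.

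  \item[Weak solutions, \(0<s<\frac1{20}\)]
  We use convex integration \cite{DLS} with concentrated Mikado flows \cite{DS,BV,Luo}. Scalar potentials make the stress explicit, so that no inverse divergence is needed.
\end{description}

Section~\ref{sec:prelim} contains preliminary material. The three rigidity arguments occupy Sections~\ref{sec:stream}--\ref{sec:max}, the last of which proves Theorem~\ref{thm:growth}. Theorems~\ref{thm:main} and~\ref{thm:higher} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}.

In Sections~\ref{sec:prelim}--\ref{sec:proofs}, constants \(C\) and those implicit in \(\lesssim\) and \(\approx\) may depend on the fixed parameters and on the given solution. They never depend on centers, radii, or cut-off parameters.

\section{Preliminaries}\label{sec:prelim}

Fix a radial \(\chi\in\mathrm C_c^\infty(B_2;[0,1])\) with \(\chi=1\) on \(B_1\), and set \(\chi_R=\chi(\cdot/R)\). Let \(\zeta_R=R^{-n}\zeta(\cdot/R)\) be a radial mollifier supported in \(B_R\). In the plane, \(\nabla^\perp=(\partial_2,-\partial_1)\). We use the norm \(\|g\|_{\Hs}^2=\|g\|_{\Lp^2}^2+[g]_{\Hd}^2\).

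For \(\rho>0\), put \(K^\rho=(1-\chi_{\rho/2})K\). Then \(\int K^\rho=c_*\rho^{-2s}\) with \(c_*>0\), and
\begin{equation}\label{eq:split}
  \Ds u(x)=\frac12\int_{B_\rho}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)(\chi_{\rho/2}K)(y)\dd y
  +c_*\rho^{-2s}u(x)-K^\rho*u(x).
\end{equation}
For a smooth solution this formula may be differentiated, with derivatives falling on the kernel in the last term. In particular, \(\Ds u\) is smooth and divergence free.

Let \(v=u-u_\infty\), where \(u_\infty\) is any constant vector. Then \eqref{eq:NS} gives
\begin{equation}\label{eq:local}
  -\Delta p=\partial_i\partial_j(v_iv_j),
  \qquad
  v\cdot\Ds v=-\dv\bigl(\tfrac12|v|^2u+pv\bigr).
\end{equation}
If \(p-\tilde p\) is harmonic near \(\overline{B_R(x)}\), the mean value property and \eqref{eq:NS} give
\begin{equation}\label{eq:harmonic}
  \nabla(p-\tilde p)(x)=-\bigl(\Ds\zeta_R\bigr)*v(x)-\partial_j\zeta_R*(u_jv)(x)-\nabla\zeta_R*\tilde p(x).
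\end{equation}
We shall measure \(v\) by
\[
  N_r(R)\coloneqq\sup_{x\in\R^n}\int_{B_R(x)}|v|^r\dd y,
  \qquad
  \mathcal E(R)\coloneqq\sup_{x\in\R^n}\int_{B_R(x)}D\dd y .
\]
The next lemma is a uniformly local counterpart of the \(\Lp^2\) gain in \cite[Lemma~3.1]{DNY}.

\begin{lemma}[Poincar\'e inequality for solutions]\label{lem:gap}
  Let \(n\ge2\), \(0<s<\frac12\), and let \((u,p)\) be a smooth solution with \(u\in\Lp^2_{\ulo}(\R^n)\). There is \(u_\infty\in\R^n\) such that \(v=u-u_\infty\) satisfies
  \[
    N_2(R)\le C\mathcal E(R)\qquad\text{for all }R>0.
  \]
\end{lemma}

\begin{proof}
  Applying \(\Delta-\nabla\dv\) to the momentum equation, we find
  \[
    \Delta\Ds u=-(\Delta-\nabla\dv)\dv(u\otimes u).
  \]
  Both sides are tempered distributions, so the identity holds in \(\mathcal S'\). Let \(\varphi_j\) be the convolution kernel of the multiplier \(\chi(2^{-j}\xi)\). On the Fourier support of \(\varphi_j-\varphi_{j-1}\) we may divide by \(|\xi|^{2+2s}\). This gives
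  \[
    (\varphi_j-\varphi_{j-1})*u=2^{j(1-2s)}k_j*(u\otimes u),\qquad k_j=2^{jn}k(2^j\cdot),
  \]
  for a fixed tensor-valued Schwartz function \(k\) of mean zero.

  For \(j\le0\), the hypothesis yields \(|k_j|*(1+|u|^2)\le C\) and \(|\nabla\varphi_j*u|\le C2^j\). Since \(s<\frac12\), it follows that \(\varphi_j*u\) converges uniformly to a constant \(u_\infty\) as \(j\to-\infty\). Thus, for \(J\le0\),
  \[
    \varphi_J*v=\sum_{j\le J}2^{j(1-2s)}k_j*(u\otimes u-u_\infty\otimes u_\infty).
  \]
  Let \(\Gamma\) be the probability density proportional to \(\sum_{j\le J}2^{j(1-2s)}|k_j|\). We have \(|u\otimes u-u_\infty\otimes u_\infty|\le(|u|+|u_\infty|)|v|\), so the Cauchy--Schwarz inequality gives
  \[
    |\varphi_J*v|^2\le C2^{2J(1-2s)}\,\Gamma*|v|^2,
  \]
  with \(C\) independent of \(J\). Fix \(J\) so that the prefactor is at most \(\frac14\). As \(|\varphi_J|\lesssim K\), we also have \(|v-\varphi_J*v|^2\lesssim D\). Hence
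  \[
    |v|^2\le CD+\tfrac12\Gamma*|v|^2.
  \]
  Integration over balls gives \(N_2(R)\le C\mathcal E(R)+\frac12N_2(R)\), and \(N_2(R)\) is finite.
\end{proof}

\begin{lemma}\label{lem:normal}
  Let \(n\ge2\), \(0<s<\frac12\), and let \((u,p)\) be a smooth solution with \([u]_{\Hd}<\infty\). Then \(v=u-u_\infty\in\Hs(\R^n)\) for some \(u_\infty\in\R^n\). After adding a constant to \(p\), we have
  \[
    p=\mathcal R_i\mathcal R_j(v_iv_j)\in\Lp^{n/(n-2s)}(\R^n),
  \]
  where the \(\mathcal R_i\) are the Riesz transforms.
\end{lemma}

\begin{proof}
  By \eqref{eq:sobolev}, Lemma~\ref{lem:gap} applies, and letting \(R\to\infty\) gives \(v\in\Lp^2\). The Sobolev and Calder\'on--Zygmund inequalities give \(\tilde p\coloneqq\mathcal R_i\mathcal R_j(v_iv_j)\in\Lp^{n/(n-2s)}\). By \eqref{eq:local}, \(p-\tilde p\) is harmonic on \(\R^n\). H\"older's inequality shows that the right-hand side of \eqref{eq:harmonic} tends to zero as \(R\to\infty\).
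\end{proof}

We also need two classical facts about \(\Hs\) for \(0<s<\frac12\). First, multiplication by the indicator of a half-space is bounded on \(\Hs(\R^n)\) \cite{Str}. Consequently,
\begin{equation}\label{eq:cube}
  \|\one_\Omega g\|_{\Hs}\le C_{n,s}\|g\|_{\Hs}\qquad\text{for every cube }\Omega.
\end{equation}
Second, \(\Hs(\R)\) is characterized by Haar coefficients \cite[Chapter~2]{Tri}. Dyadic intervals are taken half-open, and \(\mathcal D\) denotes those of length at most one. For \(Q\in\mathcal D\) with halves \(Q_\pm\), let \(g_Q\) be the mean of \(g\) over \(Q\), and let \(\delta_Qg=g_{Q_+}-g_{Q_-}\). For all \(g\in\Lp^2(\R)\),
\begin{equation}\label{eq:haar}
  \|g\|_{\Hs(\R)}^2\approx\|g\|_{\Lp^2}^2+\sum_{Q\in\mathcal D}|Q|^{1-2s}|\delta_Qg|^2,
\end{equation}
where both sides may be infinite.

\section{\texorpdfstring{Removal of exceptional streamlines for \(0<s<\frac12\)}{Removal of exceptional streamlines for 0<s<1/2}}\label{sec:stream}

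We begin with three one-dimensional lemmas. They describe the sets of levels to be removed, show that their removal is bounded in \(\Hs\), and select such a set on a given line.

\begin{definition}
  Let \(0<d<1\). A set \(E\subset\R\) is \emph{\(d\)-sparse of size \(\hh\)} if it is the union of a finite family \(\mathcal I\) of disjoint dyadic intervals such that
  \[
    \sum_{I\in\mathcal I}|I|^d\le\hh,
    \qquad
    \sum_{I\in\mathcal I,\ I\subset J}|I|^d\le|J|^d\quad\text{for every dyadic interval }J.
  \]
  For \(h>0\), we write \(E^h\coloneqq\{\tau\in E:\operatorname{dist}(\tau,\R\setminus E)\le h\}\).
\end{definition}

Part (a) below is a finite form of Melnikov's covering lemma; compare \cite{OV}.

\begin{lemma}\label{lem:sparse}
  Let \(0<d<1\).
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item Any finite family of dyadic intervals with \(\sum|I|^d\le\hh\) is covered by a \(d\)-sparse set of size \(\hh\).
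    \item If \(E\) is \(d\)-sparse of size \(\hh\), then \(|E^h|\le2h^{1-d}\hh\). Moreover, \(|E^h\cap J|\le12h^{1-d}|J|^d\) for every interval \(J\) with \(|J|\ge h\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), keep only the maximal intervals. Whenever a dyadic \(J\) violates the second condition in the definition, replace the intervals contained in \(J\) by \(J\). This preserves disjointness and decreases both \(\sum|I|^d\) and the number of intervals. The process therefore stops.

  For (b), each \(I\in\mathcal I\) satisfies \(|E^h\cap I|\le\min\{|I|,2h\}\le2h^{1-d}|I|^d\). This gives the first bound. Since \(J\) is covered by two dyadic intervals of length at most \(2|J|\), we have \(\sum_{I\subset J}|I|^d\le4|J|^d\). At most two other members of \(\mathcal I\) meet \(J\), and each contributes at most \(2h\le2h^{1-d}|J|^d\).
\end{proof}

The next lemma is the main estimate of this section. When \(E\) is a single interval, it is a form of the truncation theorem of Bourdaud--Meyer and Oswald \cite{BM,Osw}; see \cite{BK,Tri2} for related composition estimates. Here the constant does not depend on the number of components of \(E\).

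\begin{lemma}[Sparse truncation]\label{lem:mult}
  Let \(0<s<\frac12\), \(0<d<1-2s\), and \(a\ge0\). Let \(E\) be \(d\)-sparse of size \(\hh\le1\). If \(f\in\mathrm C^1(\R)\) and \(f'-a\in\Hs(\R)\), then
  \[
    \|\one_E(f)f'\|_{\Hs(\R)}^2\le C_{s,d,a}\bigl(\|f'-a\|_{\Hs(\R)}^2+\hh\bigr).
  \]
\end{lemma}

\begin{proof}
  Write \(w=f'\), \(g=\one_E(f)w\), and \(\Phi(\tau)=|E\cap(-\infty,\tau)|\). Then \(g=(\Phi\circ f)'\) a.e., and \(0\le\Phi\le|E|\le\hh\).

  \step{1}{The \(\Lp^2\) norm.}
  On any bounded interval \(S\),
  \[
    \int_Sg^2=a\int_Sg+\int_Sg(w-a)\le a\hh+\frac12\int_Sg^2+\frac12\|w-a\|_{\Lp^2}^2 .
  \]
  Hence \(\|g\|_{\Lp^2}^2\le2a\hh+\|w-a\|_{\Lp^2}^2\).

  \step{2}{The Haar coefficients.}
  For \(Q=[x,y)\in\mathcal D\), let \(J_Q\) be the open interval with endpoints \(f(x)\) and \(f(y)\), so that \(|J_Q|=|w_Q||Q|\). Set \(\theta_Q=|E\cap J_Q|/|J_Q|\), with \(\theta_Q=0\) if \(J_Q\) is empty. Then \(g_Q=\theta_Qw_Q\). Since \(w_{Q_\pm}=w_Q\pm\frac12\delta_Qw\), we obtain
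  \begin{equation}\label{eq:coefficient}
    |\delta_Qg|\le|\delta_Qw|+|w_Q|\,|\theta_{Q_+}-\theta_{Q_-}|.
  \end{equation}
  As \(d<1-2s\), we can fix \(\varepsilon\in(0,\frac12)\) such that
  \[
    \gamma\coloneqq\frac{1+\varepsilon}2\quad\text{and}\quad b\coloneqq2^{2s}(1+\varepsilon)
    \qquad\text{satisfy}\qquad b\gamma^{1-d}<1.
  \]
  Call \(Q\) \emph{flat} if \(|\delta_Qw|<\varepsilon|w_Q|\). If \(Q\) is not flat, \eqref{eq:coefficient} gives \(|\delta_Qg|\lesssim|\delta_Qw|\). By \eqref{eq:haar}, it remains to bound the sum over flat \(Q\) of
  \[
    t_Q\coloneqq|Q|^{1-2s}w_Q^2\,|\theta_{Q_+}-\theta_{Q_-}|^2 .
  \]

  Let \(Q\) be flat. Then \(w_{Q_\pm}/w_Q\in(1-\varepsilon,1+\varepsilon)\). Thus \(J_{Q_+}\) and \(J_{Q_-}\) partition \(J_Q\) up to a point, and their lengths lie between \(\frac14|J_Q|\) and \(\gamma|J_Q|\). In particular, \(|\theta_{Q_+}-\theta_{Q_-}|^2\le4\theta_Q\). If \(J_Q\subset E\), then \(t_Q=0\). Otherwise \(E\cap J_Q\subset E^h\) for every \(h\ge|J_Q|\). In both cases,
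  \begin{equation}\label{eq:tQ}
    t_Q\le4|Q|^{-2s}|w_Q|\,|E^h\cap J_Q|\qquad\text{for }h\ge|J_Q|.
  \end{equation}

  \step{3}{Summation over a tree.}
  The \emph{root} of a flat \(Q\) is the largest \(T\in\mathcal D\) containing \(Q\) such that all dyadic \(Q'\) with \(Q\subset Q'\subset T\) are flat. Let \(\sigma_T\) be the sum of \(t_Q\) over all \(Q\) with root \(T\). Consider those with \(|Q|=2^{-k}|T|\). Their intervals \(J_Q\) are disjoint subsets of \(J_T\), and
  \[
    |w_Q|\le(1+\varepsilon)^k|w_T|,\qquad|J_Q|\le\gamma^k|J_T|.
  \]
  Hence \eqref{eq:tQ} and Lemma~\ref{lem:sparse}(b) give
  \begin{equation}\label{eq:tree}
    \sigma_T\le4|T|^{-2s}|w_T|\sum_{k\ge0}b^k\bigl|E^{\gamma^k|J_T|}\cap J_T\bigr|
    \lesssim|T|^{1-2s}w_T^2 .
  \end{equation}

  \step{4}{Summation over the roots.}
  If \(|T|<1\), the parent \(P\) of \(T\) is not flat, so \(|w_T|\lesssim|\delta_Pw|\). By \eqref{eq:tree} and \eqref{eq:haar}, these roots contribute at most \(C\|w-a\|_{\Hs}^2\).

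  If \(|T|=1\) and \(|w_T-a|\ge a/2\), then \(w_T^2\le9\int_T|w-a|^2\). These roots contribute at most \(C\|w-a\|_{\Lp^2}^2\). This finishes the proof when \(a=0\).

  If \(a>0\), the number \(N\) of unit dyadic intervals with \(|w_T-a|\ge a/2\) is at most \(4a^{-2}\|w-a\|_{\Lp^2}^2\). The other unit intervals form at most \(N+1\) blocks of consecutive intervals. Within a block, \(0<w_T<2a\), and the \(J_T\) are therefore disjoint. By the first inequality in \eqref{eq:tree} and Lemma~\ref{lem:sparse}(b), the unit roots in one block contribute at most
  \[
    8a\sum_{k\ge0}b^k\bigl|E^{2a\gamma^k}\bigr|\lesssim\hh .
  \]
  Finally, \((N+1)\hh\le N+\hh\).
\end{proof}

\begin{lemma}[Exceptional levels]\label{lem:levels}
  Let \(0<s<\frac12\), \(2<q<\infty\), and \(a\ge0\). There are \(d\in(0,1-2s)\) and \(C\) with the following property. Suppose that \(G\ge0\) is continuous, \(\|G\|_{\Hs(\R)}\le1\), and \(f\in\mathrm C^1(\R)\) satisfies \(|f'|\le a+G\). Then, for every compact interval \(S\), there are finitely many dyadic intervals \(I_j\) such that
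  \[
    \sum_j|I_j|^d+\int_{S\setminus f^{-1}(\bigcup_jI_j)}G^q\dd x\le C\|G\|_{\Hs}^2 .
  \]
\end{lemma}

\begin{proof}
  Choose \(\beta>0\) so small that \(2+2s/\beta\ge q\) and \(2\beta<1-2s\). Set
  \[
    d\coloneqq\frac{1-2s-2\beta}{1-\beta}\in(0,1-2s).
  \]
  Let \(\mathcal F\) consist of the maximal \(Q\in\mathcal D\) that meet \(S\) and satisfy \(G_Q>|Q|^{-\beta}\). This family is finite because \(G\) is locally bounded. It contains no unit interval because \(\|G\|_{\Lp^2}\le1\). The parent \(P\) of \(Q\in\mathcal F\) satisfies \(G_P\le2^{-\beta}|Q|^{-\beta}\). Therefore
  \[
    G_Q\le2|Q|^{-\beta},\qquad|\delta_PG|\ge2(1-2^{-\beta})|Q|^{-\beta}.
  \]
  The first bound gives \(|f(Q)|\le(a+2)|Q|^{1-\beta}\). Cover each \(f(Q)\) by two dyadic intervals of length at most \(2(a+2)|Q|^{1-\beta}\), and let the \(I_j\) be all these intervals. The second bound and \eqref{eq:haar} give
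  \[
    \sum_j|I_j|^d\lesssim\sum_{Q\in\mathcal F}|Q|^{1-2s-2\beta}\lesssim\|G\|_{\Hs}^2 .
  \]

  Let \(G_k(x)\) be the mean of \(G\) over the dyadic interval of length \(2^{-k}\) containing \(x\), and put \(H^2=\sum_{k\ge0}2^{2ks}|G-G_k|^2\). Orthogonality of the Haar functions and \eqref{eq:haar} give \(\|H\|_{\Lp^2}\lesssim\|G\|_{\Hs}\). If \(x\in S\) lies in no member of \(\mathcal F\), then
  \[
    G(x)\le2^{k\beta}+2^{-ks}H(x)\qquad\text{for all }k\ge0.
  \]
  When \(G(x)\ge2\), take the largest \(k\) with \(2^{k\beta}\le G(x)/2\). This yields \(G(x)^{1+s/\beta}\lesssim H(x)\). Thus \(G^q\lesssim G^2+H^2\) on \(S\setminus\bigcup\mathcal F\), and this set contains \(S\setminus f^{-1}(\bigcup_jI_j)\).
\end{proof}

\begin{proposition}\label{prop:energy}
  Let \(0<s<\frac12\), and let \((u,p)\) be a smooth solution of \eqref{eq:NS} on \(\R^2\) with \([u]_{\Hd}<\infty\). Then \(u\) is constant.
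\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:normal}, \(v=u-u_\infty\in\Hs\), and we may take \(p\in\Lp^r\) with \(r=1/(1-s)\). After a rotation, \(u_\infty=(a,0)\) with \(a\ge0\). Write \(u=\nabla^\perp\psi\) with \(\psi\) smooth, so that
  \[
    \partial_1\psi=-v_2,\qquad\partial_2\psi=a+v_1 .
  \]

  \step{1}{Choice of the squares and of the levels.}
  For \(R>0\), let \(e(R)\) be the sum of \(\|v\|_{\Hs(\ell)}^2+\|p\|_{\Lp^r(\ell)}^r\) over the four lines \(\ell=\{x_i=\pm R\}\). By Plancherel's and Fubini's theorems, \(e\in\Lp^1(0,\infty)\). Hence
  \begin{equation}\label{eq:radii}
    R\,e(R)\to0
  \end{equation}
  along a sequence \(R\to\infty\). From now on, \(R\) is a large member of this sequence and \(\Omega=(-R,R)^2\).

  Apply Lemma~\ref{lem:levels} on each side of \(\Omega\), with \(f=\psi\), \(G=|v|\), and \(q=\max\{3,1/s\}\). By Lemma~\ref{lem:sparse}(a), there is a \(d\)-sparse set \(E\) of size \(\hh\lesssim e(R)\) such that
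  \begin{equation}\label{eq:offE}
    \int_{\partial\Omega\cap\{\psi\notin E\}}|v|^q\lesssim e(R).
  \end{equation}
  For large \(R\) we have \(\hh\le1\).

  \step{2}{The energy identity without the exceptional streamlines.}
  The Bernoulli function \(\mathcal B=p+u_\infty\cdot v+\frac12|v|^2\) satisfies \(u\cdot\nabla\mathcal B=-u\cdot\Ds v\). Since \(u\cdot\nabla\psi=0\),
  \[
    \phi(\psi)\,u\cdot\Ds v=-\dv\bigl(\phi(\psi)\mathcal Bu\bigr)
    \qquad\text{for all }\phi\in\mathrm C^\infty(\R).
  \]
  Integrate over \(\Omega\), and let \(\phi\to\one_E\) boundedly and at every point. Subtract the result from the integral of the second identity in \eqref{eq:local}. With \(\nu\) the outer normal and
  \[
    z_R\coloneqq\one_\Omega\bigl(v-\one_E(\psi)u\bigr),
  \]
  we obtain
  \[
    \int_{\R^2}z_R\cdot\Ds v\dd x
    =-\int_{\partial\Omega\cap\{\psi\notin E\}}\bigl(\tfrac12|v|^2u+pv\bigr)\cdot\nu
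    +\int_{\partial\Omega\cap\{\psi\in E\}}\bigl(pu_\infty+(u_\infty\cdot v)u\bigr)\cdot\nu .
  \]
  The cubic terms have canceled on \(\{\psi\in E\}\).

  As \(r'=1/s\), the first boundary integrand is bounded by \(C(|v|^2+|v|^q+|p|^r)\). Its integral is \(O(e(R))\) by \eqref{eq:offE}. The second integrand vanishes if \(a=0\), so let \(a>0\). On the horizontal sides it is bounded by \(a|v|^2\). On the vertical sides, \(a^2\le2u_1^2+2v_1^2\) and \(|p|\le1+|p|^r\), so it is bounded by
  \[
    a|p|+a|v||u_1|\lesssim u_1^2+|v|^2+|p|^r .
  \]
  On the two vertical lines, Lemma~\ref{lem:mult} gives \(\int\one_E(\psi)u_1^2\lesssim e(R)\). We conclude that
  \begin{equation}\label{eq:almost}
    \Bigl|\int_{\R^2}z_R\cdot\Ds v\dd x\Bigr|\lesssim e(R).
  \end{equation}

  \step{3}{A uniform bound for the test fields.}
  Let \(\Phi(\tau)=|E\cap(-\infty,\tau)|\) and \(F=\chi_{2R}\,\Phi(\psi)\). Then \(F\) is Lipschitz with compact support, \(0\le F\le\hh\), and \(\nabla^\perp F=\one_E(\psi)u\) a.e.\ in \(\Omega\). On a line \(\ell\) parallel to the \(x_i\)-axis,
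  \[
    \partial_iF=\chi_{2R}\,\one_E(\psi)\partial_i\psi+\Phi(\psi)\partial_i\chi_{2R}.
  \]
  For \(R\ge1\), multiplication by \(\chi_{2R}\) is uniformly bounded on \(\Hs(\ell)\). The last term has \(\mathrm H^1(\ell)\)-norm at most \(C\hh+C\|\one_E(\psi)\partial_i\psi\|_{\Lp^2(\ell)}\). Lemma~\ref{lem:mult}, used with \(0\) in place of \(a\) when \(i=1\), therefore gives
  \[
    \|\partial_iF\|_{\Hs(\ell)}^2\lesssim\|v\|_{\Hs(\ell)}^2+\hh .
  \]
  Only lines meeting \(B_{4R}\) contribute. We integrate over them and use Plancherel's theorem together with \(|\xi|^2\jb\xi^{2s}\lesssim\sum_i\xi_i^2\jb{\xi_i}^{2s}\). The result is
  \[
    \|\nabla F\|_{\Hs(\R^2)}^2\lesssim\|v\|_{\Hs(\R^2)}^2+R\hh .
  \]
  By \eqref{eq:radii} and \eqref{eq:cube}, the fields \(z_R=\one_\Omega(v-\nabla^\perp F)\) are bounded in \(\Hs(\R^2)\).

  \step{4}{Passage to the limit.}
  Since \(\|F\|_{\Lp^\infty}\to0\), we have \(z_R\to v\) in distributions, and hence weakly in \(\Hs\). The field \(z_R\) has compact support and \(\Ds v\) is smooth. Mollifying \(z_R\), we see that the integral in \eqref{eq:almost} equals \(\langle(-\Delta)^{s/2}z_R,(-\Delta)^{s/2}v\rangle_{\Lp^2}\). In the limit, \([v]_{\Hd}^2=0\).
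\end{proof}

\section{\texorpdfstring{The uniformly local energy estimate for \(0<s<\frac12\)}{The uniformly local energy estimate for 0<s<1/2}}\label{sec:uloc}

We now drop the energy assumption. Lemma~\ref{lem:gap} allows us to absorb the quadratic cut-off errors, in any dimension.

\begin{proposition}\label{prop:uloc}
  Let \(n\ge2\), \(0<s<\frac12\), and \(3<q<\infty\). If \((u,p)\) is a smooth solution of \eqref{eq:NS} with \(u\in\Lp^3(\R^n)+\Lp^q_{\ulo}(\R^n)\), then
  \[
    \mathcal E(R)\lesssim R^{-1}+R^{n+2-q}\qquad\text{for all large }R.
  \]
\end{proposition}

\begin{proof}
  Let \(v=u-u_\infty\) be as in Lemma~\ref{lem:gap}, and let \(R\ge1\). The quantities \(N_2=N_2(R)\) and \(N_3=N_3(R)\) are finite.

  \step{1}{The local energy inequality.}
  We have the pointwise identity \(v\cdot\Ds v=D+\frac12\Ds|v|^2\). Multiplying \eqref{eq:NS} by \(\chi_Rv\) therefore gives
  \[
    \int\chi_RD=-\frac12\int|v|^2\Ds\chi_R+\frac12\int|v|^2u\cdot\nabla\chi_R-\int\chi_Rv\cdot\nabla p .
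  \]
  Since \(|\Ds\chi_R|\lesssim R^{-2s}\jb{x/R}^{-n-2s}\), a covering of \(\R^n\) by balls of radius \(R\) bounds the first term by \(CR^{-2s}N_2\). The second is at most \(CR^{-1}(N_2+N_3)\).

  For the pressure, put \(\tilde p=\mathcal R_i\mathcal R_j(\one_{B_{4R}}v_iv_j)\). Then \(\|\tilde p\|_{\Lp^{3/2}}\lesssim N_3^{2/3}\), so
  \[
    \Bigl|\int\tilde p\,v\cdot\nabla\chi_R\Bigr|\lesssim R^{-1}N_3 .
  \]
  The difference \(p-\tilde p\) is harmonic in \(B_{4R}\). By \eqref{eq:harmonic}, H\"older's inequality, and the same covering,
  \[
    \sup_{B_{2R}}|\nabla(p-\tilde p)|\lesssim R^{-2s}(R^{-n}N_2)^{1/2}+R^{-1}(R^{-n}N_3)^{2/3}.
  \]
  Moreover, \(\int_{B_{2R}}|v|\lesssim R^n(R^{-n}N_r)^{1/r}\) for \(r=2,3\). All these estimates are uniform under translations. Hence
  \begin{equation}\label{eq:cacc}
    \mathcal E(R)\lesssim R^{-2s}N_2+R^{-1}N_3<\infty .
  \end{equation}

  \step{2}{Absorption.}
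  Write \(v=f+g\) with \(f\in\Lp^3\) and \(g\in\Lp^q_{\ulo}\). At each point, \(|v|\le2|f|\) or \(|v|\le2|g|\). Thus, for \(\varepsilon>0\),
  \[
    |v|^3\le\varepsilon R|v|^2+8|f|^3+2^q(\varepsilon R)^{3-q}|g|^q .
  \]
  Inserting this in \eqref{eq:cacc} and using Lemma~\ref{lem:gap}, we find
  \[
    \mathcal E(R)\le C(R^{-2s}+\varepsilon)\mathcal E(R)+CR^{-1}+C\varepsilon^{3-q}R^{n+2-q}.
  \]
  For \(\varepsilon\) fixed and small, and \(R\) large, the first term is absorbed.
\end{proof}

\section{\texorpdfstring{A nonlinear maximum principle for the vorticity for \(0<s<1\)}{A nonlinear maximum principle for the vorticity for 0<s<1}}\label{sec:max}

The vorticity is a derivative of \(u\), so it cannot stay close to its maximum on a ball that is large compared with the size of \(u\). As in \cite{CV}, this gives a lower bound for the dissipation at the maximum. We need a weighted version that uses only averages of \(u\).

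\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  Let \(\omega=\curl u\), and set
  \[
    \alpha=\frac1{1+2s},\qquad\sigma=\frac2q<2s,\qquad\kappa=\frac{2s-\sigma}{1+\sigma}>0,\qquad m=\max\Bigl\{1+\sigma,\frac1\kappa\Bigr\}.
  \]

  \step{1}{Averages at all scales.}
  With \(\Psi(\tau)=\tau^{1+\sigma}+\tau^{1-\alpha}\), we claim that
  \begin{equation}\label{eq:averages}
    \fint_{B_r(x)}|u|\dd y\lesssim r\,\Psi\bigl(\lambda(x)/r\bigr)\qquad\text{for all }x\in\R^2,\ r>0.
  \end{equation}
  For \(r\le\lambda(x)\), this follows from \eqref{eq:growth} and H\"older's inequality. For \(r>\lambda(x)\), every \(y\in B_r(x)\) satisfies \(\lambda(y)\le\lambda(x)+r^\alpha\le2r\). By Vitali's lemma, \(B_r(x)\) is covered by balls \(B_{\lambda(y)}(y)\), \(y\in B_r(x)\), for which the \(B_{\lambda(y)/5}(y)\) are disjoint subsets of \(B_{2r}(x)\). The average is then at most \(C(\lambda(x)+r^\alpha)\le2Cr(\lambda(x)/r)^{1-\alpha}\), as claimed.

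  We have \(|\nabla K^\rho(y)|\lesssim|y|^{-3-2s}\one_{\{|y|\ge\rho/2\}}\), and \(\Psi\) is increasing. Summing \eqref{eq:averages} over dyadic annuli gives
  \begin{equation}\label{eq:far}
    |\nabla K^\rho|*|u|(x)\lesssim\rho^{-2s}\,\Psi\bigl(\lambda(x)/\rho\bigr)\qquad\text{for all }\rho>0.
  \end{equation}

  \step{2}{A weighted maximum and its length scale.}
  Suppose that \(\omega\not\equiv0\). For small \(\varepsilon>0\), let
  \[
    t(x)\coloneqq1-\varepsilon\log\jb x .
  \]
  The function \(t_+^m|\omega|\) is continuous with compact support, so it has a maximum point \(x_0\). Put \(t_0=t(x_0)\) and \(M=|\omega(x_0)|\). Comparison with a fixed point at which \(\omega\ne0\) gives \(M_0>0\), independent of \(\varepsilon\), such that
  \begin{equation}\label{eq:M}
    0<t_0\le1,\qquad t_0^mM\ge M_0 .
  \end{equation}
  For \(A\ge1\), define
  \[
    \rho\coloneqq A\,\lambda(x_0)M^{-1/(1+\sigma)} .
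  \]
  As \(M\ge M_0\), we have \(\Psi(\lambda(x_0)/\rho)\lesssim A^{\alpha-1}M\). By \eqref{eq:averages} and \eqref{eq:far}, we can fix \(A\), independently of \(\varepsilon\), so that
  \begin{equation}\label{eq:choice}
    \fint_{B_\rho(x_0)}|u|\dd y\le M\rho,
    \qquad
    |\curl(K^\rho*u)(x_0)|\le\tfrac12c_*M\rho^{-2s}.
  \end{equation}
  From now on, constants may depend on \(A\) and \(M_0\), but not on \(\varepsilon\). By \eqref{eq:M} and the choice of \(m\),
  \begin{equation}\label{eq:scales}
    \rho\lesssim t_0\jb{x_0}^\alpha,
    \qquad
    M\rho^{1+2s}=A^{1+2s}\jb{x_0}M^{-\kappa}\lesssim t_0\jb{x_0}.
  \end{equation}

  Since \(\alpha<1\), the first bound gives \(\jb x\approx\jb{x_0}\) on \(B_\rho(x_0)\). On this ball, \(|\nabla^jt|\lesssim\varepsilon\jb{x_0}^{-j}\) for \(j=1,2\), and hence \(t\ge t_0/2\) if \(\varepsilon\) is small. The function \(h=(t_0/t)^m\) therefore satisfies \(h(x_0)=1\) and, on \(B_\rho(x_0)\),
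  \begin{equation}\label{eq:barrier}
    |\omega|\le Mh\le2^mM,\qquad|\nabla^jh|\lesssim\varepsilon\bigl(t_0\jb{x_0}\bigr)^{-j}\quad(j=1,2).
  \end{equation}

  \step{3}{The dissipation.}
  Let \(\varsigma\) be the sign of \(\omega(x_0)\). By \eqref{eq:barrier} and \eqref{eq:scales}, for \(|y|<\rho\),
  \[
    \varsigma\bigl(2\omega(x_0)-\omega(x_0+y)-\omega(x_0-y)\bigr)
    \ge M\bigl(2-h(x_0+y)-h(x_0-y)\bigr)\ge-C\varepsilon M\frac{|y|^2}{\rho^2}.
  \]
  Taking the curl of \eqref{eq:split} and using \eqref{eq:choice}, we obtain
  \begin{equation}\label{eq:lower}
    \varsigma\curl\Ds u(x_0)\ge\bigl(\tfrac12c_*-C\varepsilon\bigr)M\rho^{-2s}.
  \end{equation}

  \step{4}{The transport term.}
  Since \(\dv u=0\), we have \(|\bar\partial(u_1-iu_2)|=\frac12|\omega|\). The Cauchy--Pompeiu formula on \(B_r(x_0)\), averaged over \(r<\rho\), gives
  \[
    |u(x_0)|\le\fint_{B_\rho(x_0)}|u|\dd y+\rho\sup_{B_\rho(x_0)}|\omega|\lesssim M\rho .
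  \]
  The function \(Mh\) touches \(\varsigma\omega\) from above at \(x_0\), so \(|\nabla\omega(x_0)|=M|\nabla h(x_0)|\). By \eqref{eq:barrier} and \eqref{eq:scales},
  \[
    |u\cdot\nabla\omega(x_0)|\lesssim\frac{\varepsilon M^2\rho}{t_0\jb{x_0}}\lesssim\varepsilon M\rho^{-2s}.
  \]
  For small \(\varepsilon\), this bound and \eqref{eq:lower} contradict the vorticity equation \(u\cdot\nabla\omega+\curl\Ds u=0\).

  Thus \(\omega\equiv0\), and \(u\) is harmonic. The interior gradient estimate and \eqref{eq:averages} give \(|\nabla u(x)|\lesssim\Psi(\lambda(x)/r)\to0\) as \(r\to\infty\). Hence \(u\) is constant, and so is \(p\) by \eqref{eq:NS}.
\end{proof}

\section{\texorpdfstring{Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}}{Proof of the Liouville theorems}}\label{sec:proofs}

In each case it suffices to show that \(u\) is constant, since \eqref{eq:NS} then gives \(\nabla p=0\).

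\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Condition (iii) implies \eqref{eq:growth} for every \(q\), because \(\jb y\le2\jb x\) on \(B_{\lambda(x)}(x)\). So Theorem~\ref{thm:growth} applies.

  Assume (i) or (ii). If \(s>\frac13\), then \(u\in\Lp^3_{\ulo}\); in case (i) this follows from \eqref{eq:sobolev}. As \(3>1/s\), Theorem~\ref{thm:growth} applies again. If \(s\le\frac13\), case (i) is Proposition~\ref{prop:energy}. In case (ii), Proposition~\ref{prop:uloc} with \(n=2\) and \(q=4\) shows that \(\mathcal E(R)\) stays bounded as \(R\to\infty\). Thus (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
  In case (a), we may assume \(q<\infty\). Proposition~\ref{prop:uloc} gives \(\mathcal E(R)\to0\), so \(D\equiv0\).

  In case (b), take \(v\) and \(p\) as in Lemma~\ref{lem:normal}. We gain one dimension in the Sobolev inequality by working on well-chosen surfaces, a device used for instance in \cite{BS}. Let \(e(R)\) be the sum of \(\|v\|_{\Hs(\Pi)}^2\) over the six planes \(\Pi=\{x_i=\pm R\}\). Then \(e\in\Lp^1(0,\infty)\). Since \(s\ge\frac13\), we have \(\Hs(\R^2)\hookrightarrow\Lp^2\cap\Lp^3\). Hence \(v\otimes v\in\Lp^1(\R;X)\) in each coordinate direction, where \(X=\Lp^{3/2}(\R^2)\).

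  The operator \(\mathcal R_i\mathcal R_j\) is bounded on \(\Lp^{3/2}(\R;X)\). Its operator-valued kernel \(\mathcal K(t)\) satisfies
  \[
    \|\mathcal K'(t)\|_{X\to X}\lesssim\int_{\R^2}(t^2+|y|^2)^{-2}\dd y\lesssim t^{-2}.
  \]
  By the vector-valued Calder\'on--Zygmund theorem \cite{BCP}, these two properties imply that it maps \(\Lp^1(\R;X)\) to \(\Lp^{1,\infty}(\R;X)\). Thus, outside a set of \(R\) of finite measure, \(\|p\|_{\Lp^{3/2}(\Pi)}\le1\) on all six planes. Choose such \(R\to\infty\) with \(e(R)\to0\). Integrating \eqref{eq:local} over \(\Omega=(-R,R)^3\) gives
  \[
    \Bigl|\int_\Omega v\cdot\Ds v\dd x\Bigr|\lesssim e(R)^{3/2}+e(R)+e(R)^{1/2}\to0 .
  \]
  By \eqref{eq:cube}, \(\one_\Omega v\rightharpoonup v\) in \(\Hs\). As in Step~4 of Proposition~\ref{prop:energy}, we conclude that \([v]_{\Hd}=0\).
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:weak}}{Construction of weak solutions}}\label{sec:weak}

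In this section, \(0<s<\frac1{20}\), constants depend only on \(s\), and \(\|\cdot\|_r\) is the norm of \(\Lp^r(\R^2)\). We write \(\dev\) for the trace-free part of a matrix. For \(\theta,\Phi\in\mathrm C_c^\infty(\R^2)\), set
\[
  \mathsf S\theta=\nabla\nabla^\perp\theta+(\nabla\nabla^\perp\theta)^T,\qquad
  \mathsf A\Phi=(\nabla^\perp\otimes\nabla^\perp)\Phi .
\]
The velocity and the stress of the pair \((\theta,\Phi)\) are
\[
  u=\nabla^\perp\Delta\theta,\qquad
  \Sigma=\dev\bigl(u\otimes u+\Ds\mathsf S\theta-\mathsf A\Phi\bigr).
\]
We have \(\dv\mathsf S\theta=u\) and \(\dv\mathsf A\Phi=0\). The left-hand side of \eqref{eq:weak} therefore equals \(\int\Sigma:\nabla\varphi\). For \(0<\delta<1\), we call the pair \emph{\(\delta\)-admissible} if \(\theta\) and \(\Phi\) are supported in \(B_{\delta^{-2}}\) and
\[
  \|\theta\|_1+\|u\|_2\le1,\qquad\|\nabla u\|_2\le\delta^{-13},\qquad
  \|\Sigma\|_1\le\delta^2,\qquad\|\nabla\Sigma\|_1\le\delta^{-12}.
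\]

\begin{lemma}[Iteration step]\label{lem:iteration}
  Let \((\theta,\Phi)\) be \(\delta\)-admissible. There are \(\vartheta,\phi\in\mathrm C_c^\infty(B_{4\delta^{-2}})\) such that \(w=\nabla^\perp\Delta\vartheta\) and the stress \(\Sigma'\) of \((\theta+\vartheta,\Phi+\phi)\) satisfy
  \[
    \|\vartheta\|_1\lesssim\delta^{59},\quad\|w\|_2\lesssim\delta,\quad\|\nabla w\|_2\lesssim\delta^{-19},\quad
    \|\Sigma'\|_1\lesssim\delta^3,\quad\|\nabla\Sigma'\|_1\lesssim\delta^{-17}.
  \]
\end{lemma}

\begin{proof}
  We may assume \(\Sigma\not\equiv0\). Set
  \[
    L=\delta^{-2},\qquad\ell=\delta^{15},\qquad\lambda=\delta^{-16},\qquad r=\delta^4,\qquad\mu=\lambda/r=\delta^{-20}.
  \]

  \step{1}{Amplitudes.}
  Let \(\Gamma\) be the probability density proportional to \(\exp(-\jb{x/\ell})\). Put \(\bar\Sigma=\Gamma*\Sigma\) and \(\varrho=\Gamma*|\Sigma|>0\). Since \(|\nabla^j\Gamma|\lesssim\ell^{-j}\Gamma\), we have
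  \[
    |\bar\Sigma|\le\varrho,\qquad|\nabla^j\bar\Sigma|+|\nabla^j\varrho|\lesssim\ell^{-j}\varrho\quad(j\le4),\qquad\|\varrho\|_1\le\delta^2 .
  \]
  Let \(e_k=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)\) for \(k=1,2,3\). Then \(\sum_ke_k\otimes e_k=\frac32I\), and \(Z=\frac43\sum_k(e_k\cdot Ze_k)\,e_k\otimes e_k\) for every symmetric trace-free matrix \(Z\). With \(\eta=\chi_{2L}\), define
  \[
    a_k\coloneqq\eta\bigl(2\varrho-\tfrac43e_k\cdot\bar\Sigma e_k\bigr)^{1/2}.
  \]
  The expression in parentheses is comparable to \(\varrho\). Thus
  \begin{equation}\label{eq:amplitudes}
    |\nabla^ja_k|\lesssim\ell^{-j}\varrho^{1/2}\quad(j\le4),\qquad
    \dev\sum_ka_k^2\,e_k\otimes e_k=-\eta^2\bar\Sigma .
  \end{equation}

  \step{2}{The perturbation.}
  Fix \(\Theta_0\in\mathrm C_c^\infty((0,1))\) with \(\int(\Theta_0''')^2=1\). Let \(\Theta\) be the \(1\)-periodic function equal to \(r^{5/2}\Theta_0(t/r)\) on \([0,1]\), and let \(W=\Theta'''\). As \(W^2\) has mean one, there is a \(1\)-periodic \(Y\) with \(Y''=W^2-1\) and \(|Y|,|Y'|\le2\). Choose unit vectors \(n_k\) with \(\nabla^\perp(n_k\cdot x)=e_k\). Write \(W_k=W(\lambda n_k\cdot x)\), and set
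  \[
    \vartheta\coloneqq\lambda^{-3}\sum_ka_k\,\Theta(\lambda n_k\cdot x),
    \qquad
    \phi\coloneqq\lambda^{-2}\sum_ka_k^2\,Y(\lambda n_k\cdot x).
  \]
  Let \(S_k=\{x:\lambda n_k\cdot x\in[0,r]+\mathbb Z\}\), \(b_k=(\varrho/r)^{1/2}\one_{S_k\cap B_{4L}}\), and \(b=\sum_kb_k\). Note that \((\mu\ell)^{-1}=\delta^5\) and \((\lambda\ell)^{-1}=\delta\). The Leibniz rule gives
  \begin{equation}\label{eq:pointwise}
    |\nabla^j\vartheta|\lesssim\mu^{j-3}b\quad(j\le4),\qquad
    \Bigl|\nabla^j\Bigl(w-\sum_ka_kW_ke_k\Bigr)\Bigr|\lesssim\delta^5\mu^jb\quad(j\le1),
  \end{equation}
  as well as
  \begin{equation}\label{eq:airy}
    \mathsf A\phi=\sum_ka_k^2(W_k^2-1)\,e_k\otimes e_k+F,\qquad
    |F|\lesssim\delta\varrho,\qquad|\nabla F|\lesssim\ell^{-1}(\varrho+b^2).
  \end{equation}

  On a square of side \(1/\lambda\le\ell\), the function \(\varrho\) varies by a bounded factor. The set \(S_k\) fills a fraction \(O(r)\) of such a square, and \(S_k\cap S_l\) fills a fraction \(O(r^2)\) if \(k\ne l\). The one-dimensional Sobolev inequality on segments of length \(1/\lambda\) in the direction \(n_k\) gives
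  \[
    \int_{S_k}|u|^2\dd x\lesssim r\bigl(\|u\|_2^2+\lambda^{-2}\|\nabla u\|_2^2\bigr)\lesssim r .
  \]
  Consequently,
  \begin{equation}\label{eq:b}
    \|b\|_2\lesssim\delta,\qquad\|b\|_1\lesssim L\delta=\delta^{-1},\qquad
    \|b_kb_l\|_1\lesssim\delta^6\quad(k\ne l),\qquad\|ub\|_1\lesssim\delta^3 .
  \end{equation}
  The bounds for \(\vartheta\) and \(w\) follow from \eqref{eq:pointwise} and \eqref{eq:b}.

  \step{3}{The new stress.}
  By \eqref{eq:amplitudes} and \eqref{eq:airy},
  \[
    \Sigma'=(\Sigma-\eta^2\bar\Sigma)+\dev(X-F)+\Ds\mathsf S\vartheta,
  \]
  where \(X=u\otimes w+w\otimes u+w\otimes w-\sum_ka_k^2W_k^2\,e_k\otimes e_k\).

  Outside \(B_{2L}\), we have \(\Sigma=-(\mathsf SK)*\theta\), so \(|\Sigma|\lesssim|x|^{-4}\) there. Hence
  \[
    \|\Sigma-\eta^2\bar\Sigma\|_1\lesssim L^{-2}+\ell\|\nabla\Sigma\|_1\lesssim\delta^3,
    \qquad\|\nabla(\Sigma-\eta^2\bar\Sigma)\|_1\lesssim\delta^{-12}.
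  \]
  Next, let \(P=|u|b+\sum_{k\ne l}b_kb_l+\delta^5b^2\). By \eqref{eq:pointwise}, \(|X|\lesssim P\) and \(|\nabla X|\lesssim\mu P+|\nabla u|b\). Thus \eqref{eq:b} and \eqref{eq:airy} give
  \[
    \|X\|_1+\|F\|_1\lesssim\delta^3,\qquad\|\nabla X\|_1+\|\nabla F\|_1\lesssim\delta^{-17}.
  \]
  Finally, splitting the kernel at \(|y|=1/\mu\) gives \(\|\Ds g\|_1\lesssim\mu^{2s}\|g\|_1+\mu^{2s-1}\|\nabla g\|_1\). For \(j=0,1\), it follows that
  \[
    \|\nabla^j\Ds\mathsf S\vartheta\|_1\lesssim\mu^{j+2s-1}\delta^{-1}\le\mu^j\delta^{17}.
  \]
  Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
  Fix a non-zero \(\theta_*\in\mathrm C_c^\infty(B_1)\), so small that \((\theta_0,\Phi_0)=(\delta_0^2\theta_*,0)\) is \(\delta_0\)-admissible for every \(\delta_0\in(0,1)\). Let \(\delta_{j+1}=\delta_j^\beta\), where \(\frac{19}{13}<\beta<\frac32\). Then \(2\beta<3\), \(12\beta>17\), and \(13\beta>19\). If \(\delta_0\) is small, Lemma~\ref{lem:iteration} therefore produces \(\delta_j\)-admissible pairs \((\theta_j,\Phi_j)\) for all \(j\). The condition \(\|\theta_j\|_1+\|u_j\|_2\le1\) persists because its left-hand side is at most \(C\sum_i\delta_i\).

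  By interpolation, \(\|u_{j+1}-u_j\|_{\Hs}\lesssim\delta_j^{1-20s}\), which is summable. Hence \(u_j\) converges in \(\Hs\) to a divergence-free field \(u\). Since \(\|\Sigma_j\|_1\to0\), this field satisfies \eqref{eq:weak}. Moreover, \(\theta_j\to\theta\) in \(\Lp^1\), with \(u=\nabla^\perp\Delta\theta\) and \(\|\theta-\delta_0^2\theta_*\|_1\lesssim\delta_0^{59}\). For small \(\delta_0\), the continuous function \(\widehat\theta\) is thus not identically zero. As \(|\widehat u|=|\xi|^3|\widehat\theta|\), we conclude that \(u\ne0\).
\end{proof}

\end{document}
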